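# Martingales with prescribed terminal value in Hadamard spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the passage to continuous time in the backward recursion
$$Y^\pi_T=\xi,\qquad Y^\pi_s=\mathbb B[\,Y^\pi_t\mid\mathcal F_s\,]\quad\text{for consecutive points } s<t \text{ of a partition }\pi,$$
where $\xi$ takes values in a Hadamard space and $\mathbb B$ is the conditional barycenter. We prove that $Y^\pi$ converges as the mesh tends to zero, for every filtration, when the space is locally compact and geodesically complete. No lower curvature bound is needed and arbitrary jumps are allowed. For bounded data the limit is the unique solution of a backward stochastic variational inequality.

We also prove that the problem has a negative answer in general. In a suitable bounded Hadamard space the recursion diverges along the dyadic partitions, although $\xi$ takes finitely many values and all real martingales of the filtration are continuous.

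## 1. Introduction

This paper is concerned with the existence and uniqueness of a continuous-time martingale with a given terminal value $\xi$ in a Hadamard space $(N,d)$, that is, in a complete CAT(0) space. For a partition $\pi$ of $[r,T]$, the discrete problem
$$Y^\pi_T=\xi,\qquad Y^\pi_s=\mathbb B[\,Y^\pi_t\mid\mathcal F_s\,],\qquad (s,t]\in\pi, \tag{1.1}$$
always has a solution. Here $(s,t]\in\pi$ means that $s<t$ are consecutive points of $\pi$. Conditional barycenters do not have the tower property, so $Y^\pi$ depends on $\pi$. The question is whether the limit
$$Y_r=\lim_{|\pi|\to0}Y^\pi_r \tag{1.2}$$
exists, where $|\pi|$ is the mesh.

On smooth manifolds, martingales with a prescribed limit were constructed by Kendall [11], Picard [15] and Darling [7], and jumps were treated by Picard [16]. The discrete-time theory in Hadamard spaces is due to Sturm [18]. Christiansen and Sturm [6] defined continuous-time martingales as limits of (1.1) and related them to the quadratic variation. They proved existence under additional hypotheses, such as a lower curvature bound, which excludes branching geodesics.

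Some singular spaces have been handled by methods adapted to their geometry. Picard [17] treated trees. Arnaudon, Chassagneux, Nadtochiy and Richou [2] treated regular simply connected planar domains over a Brownian filtration, in connection with reflected backward equations. To our knowledge, it has remained open whether (1.2) exists in a general Hadamard space.

We give a positive and a negative answer. Theorem 4.1 shows that (1.2) exists for every filtration and every square-integrable $\xi$ when $N$ is a closed convex subset of a locally compact, geodesically complete Hadamard space. Theorem 5.1 shows that without local compactness the limit can fail to exist, even over a continuous filtration. In that example no right-continuous process ending at $\xi$ turns the distance functions into submartingales. We do not settle the case of locally compact spaces that admit no such geodesically complete extension.

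The method comes from Maticiuc and Răşcanu [14, Section 4]. For a multivalued backward equation in a Hilbert space, they discard the finite variation term and keep only an inequality for the squared distance to test processes. They then obtain uniqueness by testing with a regularized midpoint of two solutions. In a metric space there is no equation to start from, but a discrete form of their inequality still makes sense.

This inequality is affine in the function $d^2(Y_t,\cdot)$, so it can be imposed on weak limits of the approximations. The midpoint test then becomes a barycenter test, and it shows that the weak limit is concentrated at a point. Such a use of uniqueness is familiar from DiPerna's measure-valued solutions [9]. The estimate needed to pass to the limit is Proposition A.1, which compares the quadratic variations of a discrete martingale at different scales.

The counterexample uses a graph of the kind recently introduced by Goodwin [10], and simplified by Lytchak [12], to produce a finite set with noncompact closed convex hull. Our contribution there is a warping which makes the final barycenter depend on the partition, together with a suitable filtration.

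Section 2 fixes the framework. Section 3 introduces the variational formulation and proves uniqueness in every Hadamard space. Section 4 contains the existence theorem, Section 5 the counterexample and Section 6 some examples. The Appendix gives the quadratic variation estimate and the construction of the graph.

## 2. Preliminaries

### 2.1. Metric and stochastic framework

We refer to [3, 5, 18] for the following facts. A function $V$ on a Hadamard space is *strongly convex* if, along every geodesic $\gamma:[0,1]\to N$,
$$V(\gamma_\lambda)\le(1-\lambda)V(\gamma_0)+\lambda V(\gamma_1)-\lambda(1-\lambda)d^2(\gamma_0,\gamma_1). \tag{2.1}$$
The functions $d^2(\cdot,z)$ are strongly convex. A continuous strongly convex function has a unique minimizer $b$, and
$$V(z)\ge V(b)+d^2(b,z)\qquad\text{for all } z. \tag{2.2}$$
Any four points satisfy Reshetnyak's inequality
$$\big|\,[d^2(y',z')-d^2(y,z')]-[d^2(y',z)-d^2(y,z)]\,\big|\le 2\,d(y,y')\,d(z,z'). \tag{2.3}$$

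Let $N$ be separable. The space $L^2(\mathcal G;N)$ of square-integrable $\mathcal G$-measurable variables is a Hadamard space for the metric $\mathbf d(Z,Z')=(\mathbb E\,d^2(Z,Z'))^{1/2}$. The conditional barycenter $\bar Z=\mathbb B[Z\mid\mathcal G]$ is the barycenter of the conditional law of $Z$. For $U\in L^2(\mathcal G;N)$,
$$\mathbb E[d^2(Z,U)\mid\mathcal G]\ge d^2(\bar Z,U)+\mathbb E[d^2(Z,\bar Z)\mid\mathcal G]. \tag{2.4}$$
Moreover, for convex Lipschitz $f$,
$$f(\bar Z)\le\mathbb E[f(Z)\mid\mathcal G],\qquad d(\bar Z,\bar Z')\le\mathbb E[d(Z,Z')\mid\mathcal G]. \tag{2.5}$$
Barycenters computed in a closed convex subset agree with those computed in the ambient space. A *discrete martingale* for a filtration $(\mathcal G_i)_{0\le i\le n}$ is a sequence with $Y_{i-1}=\mathbb B[Y_i\mid\mathcal G_{i-1}]$.

We use four standard facts about real processes; see [8].

* **(S1)** If $L$ is a square-integrable càdlàg martingale and $\sigma>0$ is predictable, then $\mathbb E[L_\infty\mid\mathcal F_{\sigma-}]=L_{\sigma-}$.
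* **(S2)** The jumps of countably many adapted càdlàg processes lie on the disjoint graphs of a sequence of stopping times, each of which is predictable or totally inaccessible.
* **(S3)** Let $\tau>0$ be such a time, and let $H$ be bounded, $\mathcal F_\tau$-measurable and zero on $\{\tau=\infty\}$. The compensator $\Lambda$ of $H\mathbf 1_{[\tau,\infty)}$ has square-integrable variation. It is continuous if $\tau$ is totally inaccessible, and equals $\mathbb E[H\mid\mathcal F_{\tau-}]\mathbf 1_{[\tau,\infty)}$ if $\tau$ is predictable. The martingale $L=H\mathbf 1_{[\tau,\infty)}-\Lambda$ satisfies $\mathbb E[L_\infty m_\infty]=\mathbb E[H\,\Delta m_\tau]$ for every square-integrable martingale $m$.
* **(S4)** For a square-integrable martingale $m$, the sums $\sum_{(s,t]\in\pi}(m_t-m_s)^2$ are uniformly integrable as $\pi$ varies.

### 2.2. Assumptions and definitions

* **(A1)** *The filtration $(\mathcal F_t)$ is right-continuous and complete, and $\mathcal F_t=\mathcal F_T$ for $t\ge T$.*
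* **(A2)** *$N$ is a separable Hadamard space and $\xi\in L^2(\mathcal F_T;N)$.*
* **(A3)** *$N$ is a closed convex subset of a Hadamard space $X$ which is proper (closed balls are compact) and geodesically complete (every geodesic segment extends to a line).*

Assumptions (A1) and (A2) are in force throughout. Assumption (A3) is made only where stated.

**Definition 2.1.** An adapted process $Y$ with $Y_T=\xi$ is *the martingale with terminal value $\xi$* if, for every $r<T$, we have $\mathbf d(Y_r^\pi,Y_r)\to0$ as the mesh of the partition $\pi$ of $[r,T]$ tends to zero.

## 3. Variational weak formulation

Let $V=(V_t)_{0\le t\le T}$ be a family of real functions on $L^2(\mathcal F_T;N)$. A *test process* on a partition $\pi$ is a family $M_t\in L^2(\mathcal F_t;N)$, $t\in\pi$. Put
$$\mathcal I_\pi(V,M)=\sum_{(s,t]\in\pi}\big[V_t(M_t)-V_s(M_t)+\mathbf d^2(M_s,M_t)\big].$$

To see what this quantity measures, let $N$ be a Hilbert space and $V_t=\mathbf d^2(Y_t,\cdot)$. For a partition of $[r,T]$,
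$$\mathcal I_\pi=\mathbb E|M_T-Y_T|^2-\mathbb E|M_r-Y_r|^2-2\sum_{(s,t]\in\pi}\mathbb E\langle M_s-Y_s,M_t-M_s\rangle .$$
Thus $\mathcal I_\pi\ge0$ is a discrete, averaged form of the inequality in [14, Definition 4.1], with zero generator and without the nonnegative term that compares the martingale parts.

**Definition 3.1.** The family $V$ *satisfies the variational inequality* if, for every $r<T$,
$$\liminf_{|\pi|\to0}\ \inf_M\ \mathcal I_\pi(V,M)\ge0, \tag{3.1}$$
where $\pi$ runs over the partitions of $[r,T]$ and $M$ over the test processes on $\pi$. A process with $Y_t\in L^2(\mathcal F_t;N)$ and $Y_T=\xi$ is a *variational solution* if $V_t=\mathbf d^2(Y_t,\cdot)$ satisfies (3.1).

**Lemma 3.2.** *Let $V$ satisfy (3.1). For each partition $\pi$ of $[r,T]$, let $M^\pi$ be a test process such that*
$$V_s(M^\pi_t)\ge V_s(M^\pi_s)+\mathbf d^2(M^\pi_s,M^\pi_t),\qquad (s,t]\in\pi. \tag{3.2}$$
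*Then $\limsup_{|\pi|\to0}\,[V_r(M^\pi_r)-V_T(M^\pi_T)]\le0$.*

*Proof.* By (3.2), each term of $\mathcal I_\pi(V,M^\pi)$ is at most $V_t(M_t^\pi)-V_s(M_s^\pi)$, and these differences telescope. ∎

**Theorem 3.3.** *If $Y,Y'$ are variational solutions with terminal values $\xi,\xi'$, then $\mathbf d(Y_r,Y'_r)\le\mathbf d(\xi,\xi')$ for all $r$. In particular, a variational solution is unique. If it exists, it is the martingale with terminal value $\xi$.*

*Proof.* Since $\mathcal I_\pi$ is affine in $V$, the family $V_t=\frac12\mathbf d^2(Y_t,\cdot)+\frac12\mathbf d^2(Y'_t,\cdot)$ satisfies (3.1). The minimizer of $V_t$ is the midpoint $M_t$ of $Y_t$ and $Y_t'$, and the minimum is $\frac14\mathbf d^2(Y_t,Y'_t)$. Condition (3.2) follows from (2.2), so Lemma 3.2 gives the first assertion.

Now take $V_t=\mathbf d^2(Y_t,\cdot)$ and $M^\pi=Y^\pi$. Condition (3.2) follows from (2.4), and $V_T(Y^\pi_T)=0$. Hence $\mathbf d(Y_r,Y_r^\pi)\to0$. ∎

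## 4. Main result: the existence of the martingale

**Theorem 4.1.** *Assume (A1)–(A3). Then the martingale $Y$ with terminal value $\xi$ exists and has a càdlàg version. Moreover:*

1. *$f(Y)$ is a submartingale for every convex Lipschitz function $f$;*
2. *if $Y'$ is the martingale with terminal value $\xi'$, then $d(Y,Y')$ is a submartingale;*
3. *if all real martingales of the filtration are continuous, so is $Y$;*
4. *if $N$ is bounded, $Y$ is the unique variational solution.*

*Proof.* Until step G we assume that $N$ is bounded, hence compact. After rescaling, $\operatorname{diam}N\le1$. By Theorem 3.3, it is enough at first to construct a variational solution. Constants $C$ depend only on $N$ and $X$.

**A. *Approximating problem.*** We use subdivisions in which a predictable jump can occupy a step of its own. Let $\Theta$ be a finite set of predictable times with values in $[0,T]\cup\{\infty\}$, containing the constants $0$ and $T$. Define
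$$\sigma_0=0,\qquad \sigma_l=\min\{\tau\in\Theta:\tau>\sigma_{l-1}\},\qquad \min\varnothing=\infty .$$
These times are predictable, because $\{\sigma_{l-1}<\tau\}\in\mathcal F_{\tau-}$. Put $n=2|\Theta|$, $\mathcal G_0=\mathcal F_0$ and, for $1\le l\le|\Theta|$,
$$\mathcal G_{2l-1}=\mathcal F_{\sigma_l-},\quad \mathcal G_{2l}=\mathcal F_{\sigma_l},\qquad J_{2l-1}=(\sigma_{l-1},\sigma_l),\quad J_{2l}=\{\sigma_l\}.$$
Then $\mathcal G_0\subset\dots\subset\mathcal G_n=\mathcal F_T$, and the sets $J_i\cap(0,T]$ partition $(0,T]$. Write $L(J_i)$ for the increment of a càdlàg process over $J_i$. If $L$ is a square-integrable martingale, (S1) gives
$$L(J_i)=\mathbb E[L_T\mid\mathcal G_i]-\mathbb E[L_T\mid\mathcal G_{i-1}].$$

Let $(Y_i)$ be the discrete $(\mathcal G_i)$-martingale with $Y_n=\xi$. For a constant $t\in\Theta$, let $\iota(t)$ be the index $2l$ for which $\sigma_l=t$. This is a $(\mathcal G_i)$-stopping time with $\mathcal G_{\iota(t)}=\mathcal F_t$. Set $Y_t^\Theta=Y_{\iota(t)}$, so that $Y_T^\Theta=\xi$.

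Fix an ultrafilter on the collection of all $\Theta$ which contains every set $\{\Theta:\Theta\supset\Theta_0\}$. From now on $\lim$ denotes the limit along this ultrafilter, and $\operatorname{wlim}$ the weak limit in $L^2(\mathcal F_T)$ of a bounded family. Every given predictable time with values in $[0,T]\cup\{\infty\}$ eventually belongs to $\Theta$. In particular, the lengths of the sets $J_i\cap(0,T]$ tend to zero uniformly. Define
$$V_t(Z)=\lim\mathbb E\,d^2(Y_t^\Theta,Z),\qquad v_t(z)=\operatorname{wlim}d^2(Y_t^\Theta,z).$$
Each $V_t$ is Lipschitz and strongly convex, and $V_t(Z)=\mathbb E\,v_t(Z)$ when $Z$ takes finitely many values.

In steps B–E we prove that $V$ satisfies (3.1). We take $r=0$. For general $r$, one discards the steps $i\le\iota(r)$ and argues identically.

**B. *Decomposition of the squared distance.*** For $z\in N$, put
$$d_i=d(Y_{i-1},Y_i),\qquad \phi_i(z)=d^2(Y_i,z)-d^2(Y_{i-1},z)-d_i^2,\qquad \kappa_i(z)=\mathbb E[\phi_i(z)\mid\mathcal G_{i-1}].$$
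By (2.4), (2.3) and the identity $\phi_i(Y_{i-1})=0$,
$$\kappa_i(z)\ge0,\qquad |\phi_i(z)-\phi_i(z')|\le2d_i\,d(z,z'),\qquad|\phi_i(z)|\le2d_i. \tag{4.1}$$
Let $m^\Theta(z)=\sum_i(\phi_i(z)-\kappa_i(z))$. Then
$$\sum_i d_i^2+\sum_i\kappa_i(z)=d^2(Y_n,z)-d^2(Y_0,z)-m^\Theta(z).$$
It follows that $\mathbb E\sum d_i^2\le1$ and $\mathbb E\,m^\Theta(z)^2\le4$. Consequently both sums on the left are bounded in $L^2$.

Let $m_t(z)$ be the càdlàg martingale $\mathbb E[\operatorname{wlim}m^\Theta(z)\mid\mathcal F_t]$. For a deterministic interval $I=(s,t]$, write $\Delta_I$ for the increment over $I$ and set
$$A_I=\operatorname{wlim}\sum_{J_i\subset I}d_i^2,\qquad K_I(z)=\operatorname{wlim}\sum_{J_i\subset I}\kappa_i(z)\ge0,\qquad w_I=\operatorname{wlim}d(Y_s^\Theta,Y_t^\Theta).$$
Passing to weak limits, and using (2.3) for the second relation, we obtain
$$\Delta_Iv(z)=\Delta_Im(z)+A_I+K_I(z),\qquad |\Delta_Iv(z)-\Delta_Iv(z')|\le2w_I\,d(z,z'). \tag{4.2}$$
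For every partition $\pi$,
$$\sum_{I\in\pi}\mathbb EA_I=\mathcal E:=\lim\mathbb E\sum_i d_i^2 .$$
If $Z,Z'$ are $\mathcal F_s$-measurable, take finitely many values and satisfy $d(Z,Z')\le\rho$, then (4.1) and the orthogonality of martingale differences give
$$\mathbb E\,\Delta_Im(Z)=0,\qquad\mathbb E|\Delta_Im(Z)-\Delta_Im(Z')|^2\le4\rho^2\,\mathbb EA_I. \tag{4.3}$$

**C. *Jumps of the limit martingales.*** Fix a countable dense set $N_0\subset N$. Let $(\tau_k)$ be given by (S2) for the martingales $m(z)$, $z\in N_0$, with values in $(0,T]\cup\{\infty\}$. Let $i(k)$ be the index for which $\tau_k\in J_{i(k)}$. Quantities indexed by $i(k)$ are set to zero on $\{\tau_k=\infty\}$. Define
$$e_k=\lim\mathbb E\,d_{i(k)}^2,\qquad\bar d_k=\mathbb E[\operatorname{wlim}d_{i(k)}\mid\mathcal F_{\tau_k}],\qquad\bar\phi_k(z)=\mathbb E[\operatorname{wlim}\phi_{i(k)}(z)\mid\mathcal F_{\tau_k}].$$
Then $\mathbb E\,\bar d_k^{\,2}\le e_k$. Put $\bar\kappa_k(z)=\operatorname{wlim}\kappa_{i(k)}(z)$ if $\tau_k$ is predictable, and $\bar\kappa_k(z)=0$ otherwise. We claim that
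$$\Delta m_{\tau_k}(z)=\bar\phi_k(z)-\bar\kappa_k(z). \tag{4.4}$$

Take $H,\Lambda,L$ as in (S3) with $\tau=\tau_k$, and omit $z$ from the notation. Then
$$\mathbb E[H\Delta m_{\tau_k}]=\lim\mathbb E[L_Tm^\Theta]=\lim\mathbb E\sum_iL(J_i)(\phi_i-\kappa_i).$$
Suppose first that $\tau_k$ is totally inaccessible. The terms containing $\kappa_i$ have zero expectation. Since $\Lambda$ is continuous with square-integrable variation,
$$\Big|\mathbb E\sum_i\Lambda(J_i)\phi_i\Big|\le2\Big(\mathbb E\sum_i\Lambda(J_i)^2\Big)^{1/2}\longrightarrow0.$$
The limit is therefore $\lim\mathbb E[H\phi_{i(k)}]$.

Suppose next that $\tau_k$ is predictable. It eventually belongs to $\Theta$, and then every $\Lambda(J_i)$ is $\mathcal G_{i-1}$-measurable. The limit is therefore $\lim\mathbb E[H(\phi_{i(k)}-\kappa_{i(k)})]$, and $\kappa_{i(k)}$ is $\mathcal F_{\tau_k}$-measurable. Since $H$ is arbitrary, (4.4) holds in both cases.

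On $\{\tau_k\in I\}$ we have $0\le\bar\kappa_k\le K_I$. Hence (4.1) and (4.4) give, on this event and for $y,y'\in N_0$,
$$\Delta m_{\tau_k}(y)-\Delta m_{\tau_k}(y')-K_I(y')\le2\bar d_k\,d(y,y')\le\bar d_k^{\,2}+d^2(y,y'). \tag{4.5}$$

**D. *Good and bad intervals.*** The graphs of the $\tau_k$ are disjoint. So, among any finite number of these times, the finite ones fall in different sets $J_i$ with probability tending to one. Since $d_i\le1$, Jensen's inequality gives
$$\lim\mathbb E\sum_i(d_i^2-2\eta)^+\ge\sum_k(e_k-2\eta)^+,\qquad\eta\ge0. \tag{4.6}$$
In particular $\sum_ke_k\le1$. Therefore $\vartheta(\eta):=\sum_k\min(e_k,2\eta)$ tends to zero as $\eta\to0$.

Fix $\eta\in(0,1]$ and a partition $\pi$. For $I=(s,t]\in\pi$, let $O_I$ be the event that $d(Y_{\iota(s)},Y_i)>\eta$ for some $\iota(s)<i\le\iota(t)$. Set
$$p_I=\operatorname{wlim}\mathbf 1_{O_I},\qquad q_I=\operatorname{wlim}d^2(Y^\Theta_s,Y^\Theta_t)\mathbf 1_{O_I^c}.$$
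For uniformly bounded $U$ we have $(\operatorname{wlim}U)^2\le\operatorname{wlim}U^2$, and so $w_I\le\sqrt{q_I}+p_I$. Corollary A.2 and (4.6) give, with an exponent $\alpha\in(0,1]$ independent of $\pi$ and $\eta$,
$$\sum_I\mathbb Eq_I\le\mathcal E-\sum_ke_k+\vartheta(\eta)+C\eta^\alpha,\qquad\sum_I\mathbb Ep_I\le C\eta^{-2}.$$

Call $I$ *good* if $p_I\le\eta^4$, and *bad* otherwise. This classification is random. Let $B$ be the number of bad intervals. We have $\mathbb E\sum_{\text{good}}p_I^2\le C\eta^2$, so Minkowski's inequality yields
$$\mathbb E\sum_{I\text{ good}}w_I^2\le\mathcal E-\sum_ke_k+\vartheta(\eta)+C\eta^\alpha,\qquad\mathbb EB\le C\eta^{-6}. \tag{4.7}$$

**E. *The variational inequality.*** By density, it suffices to consider test processes $M$ taking finitely many values in $N_0$. For $I=(s,t]\in\pi$, put
$$\ell_I=\Delta_Iv(M_t)+d^2(M_s,M_t)-\Delta_Im(M_s)-A_I .$$
By (4.3),
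$$\mathcal I_\pi(V,M)=\mathcal E+\mathbb E\sum_I\ell_I. \tag{4.8}$$
On good intervals we use the following consequence of (4.2):
$$\ell_I\ge K_I(M_s)-2w_I\,d(M_s,M_t)+d^2(M_s,M_t)\ge-w_I^2. \tag{4.9}$$

For the bad intervals, fix a finite $\rho$-net $N_\rho\subset N_0$ and a Borel nearest point map $\Pi:N\to N_\rho$. Define
$$R_I=\max_{y,y'\in N_\rho}\Big(\Delta_Im(y)-\Delta_Im(y')-K_I(y')-d^2(y,y')-\sum_k\bar d_k^{\,2}\mathbf 1_{\{\tau_k\in I\}}\Big)^+ .$$
Replacing $M_s,M_t$ by $\Pi M_s,\Pi M_t$ changes $\Delta_Iv(M_t)$ by at most $2\rho$, and $d^2(M_s,M_t)$ by at most $4\rho$. Hence (4.2) gives
$$\ell_I\ge-\sum_k\bar d_k^{\,2}\mathbf 1_{\{\tau_k\in I\}}-R_I-6\rho-|\Delta_Im(M_s)-\Delta_Im(\Pi M_s)|. \tag{4.10}$$

The variables $R_I$ do not depend on $M$. We claim that
$$\mathbb E\sum_{I\text{ bad}}R_I\longrightarrow0\qquad\text{as }|\pi|\to0. \tag{4.11}$$
The process $(m(y))_{y\in N_\rho}$ is finite-dimensional and càdlàg. As the mesh tends to zero, each of its increments $\Delta_I$ is uniformly close either to zero or to one of its jumps in $I$. By (4.5), $\max_IR_I\to0$ almost surely along every sequence of partitions with vanishing mesh.

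Also $R_I^2\le4\sum_{y\in N_\rho}|\Delta_Im(y)|^2$, so the sums $\sum_IR_I^2$ are uniformly integrable by (S4). For every $\varepsilon>0$,
$$\mathbb E\sum_{I\text{ bad}}R_I\le\varepsilon\,\mathbb EB+\varepsilon^{-1}\,\mathbb E\Big[\mathbf 1_{\{\max_IR_I>\varepsilon\}}\sum_IR_I^2\Big].$$
The last term tends to zero and $\mathbb EB\le C\eta^{-6}$, which proves (4.11).

By (4.3) and the Cauchy–Schwarz inequality, the expected sum over the bad intervals of the last term in (4.10) is at most $2\rho(\mathbb EB)^{1/2}$. We now combine (4.7)–(4.11) with $\sum_k\mathbb E\,\bar d_k^{\,2}\le\sum_ke_k$. The terms $\mathcal E$ and $\sum_ke_k$ cancel, leaving
$$\liminf_{|\pi|\to0}\ \inf_M\ \mathcal I_\pi(V,M)\ge-\vartheta(\eta)-C\eta^\alpha-C\rho\,\eta^{-6}.$$
Letting $\rho\to0$ and then $\eta\to0$ proves (3.1).

**F. *Identification of the limit.*** Let $b_t$ be the minimizer of $V_t$ on $L^2(\mathcal F_T;N)$. Each $Y_t^\Theta$ is $\mathcal F_t$-measurable, so (2.4) gives $V_t(\mathbb B[b_t\mid\mathcal F_t])\le V_t(b_t)$. By uniqueness of the minimizer, $b_t$ is $\mathcal F_t$-measurable.

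Thus $b$ is a test process, and it satisfies (3.2) by (2.2). Since $b_T=\xi$, Lemma 3.2 yields
$$V_r(b_r)\le V_T(b_T)=0 .$$
This means that $Y_r^\Theta\to b_r$ in $L^2$ along the ultrafilter. Consequently $V_r=\mathbf d^2(b_r,\cdot)$, and $Y:=b$ is a variational solution. Theorem 3.3 now gives the existence of the martingale and assertion 4.

**G. *Paths and unbounded data.*** Assertions 1 and 2 follow from (2.5), applied on partitions of $[s,T]$ that contain a given $t>s$.

Almost surely, all the submartingales $d(Y,z)$, $z\in N_0$, have one-sided limits along the rationals. Since $N$ is compact, so does $Y$. The right limit $Y_{t+}$ is $\mathcal F_t$-measurable, so
$$d(Y_t,z)\le\mathbb E[d(Y_{t+},z)\mid\mathcal F_t]=d(Y_{t+},z),\qquad z\in N_0.$$
Letting $z\to Y_{t+}$ shows that $Y_{t+}=Y_t$ almost surely. This gives the càdlàg version.

If all real martingales are continuous, the Doob–Meyer decomposition shows that $d(Y,z)$ has no negative jumps. Thus, almost surely, $d(Y_{t-},z)\le d(Y_t,z)$ for all $t$ and all $z\in N_0$. Letting $z\to Y_t$ proves assertion 3.

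Finally, suppose that $N$ is unbounded. Let $\xi^R$ be the projection of $\xi$ onto the closed ball of radius $R$ about a fixed point of $N$, and let $Y^R$ be the corresponding martingale. Then $\xi^R\to\xi$ in $L^2$. By assertion 2 and Doob's inequality, $Y^R$ converges uniformly in time, in $L^2$, to a càdlàg process $Y$.

By (2.5), the solutions of (1.1) for $\xi^R$ and $\xi$ are at distance at most $\mathbf d(\xi^R,\xi)$, whatever the partition. Hence $Y$ is the martingale with terminal value $\xi$, and assertions 1–3 pass to the limit. ∎

## 5. Non-existence without local compactness

**Theorem 5.1.** *There exist a bounded separable Hadamard space $N$, a filtration on $[0,1]$ satisfying (A1), and an $\mathcal F_1$-measurable variable $\xi$ with finitely many values in $N$, with the following properties.*

1. *Every real martingale is, up to its initial value, a stochastic integral with respect to a single real Brownian motion. In particular, it is continuous.*
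2. *For the dyadic partitions $\pi_k=\{i2^{-k}:0\le i\le2^k\}$, the sequence $Y_0^{\pi_k}$ has two deterministic subsequential limits at distance at least $2/5$. The same holds after adding any fixed finite set of times to all the $\pi_k$.*
3. *There is no adapted right-continuous process $Y$ with $Y_1=\xi$ such that $d(Y,z)$ is a submartingale for every $z\in N$.*

*In particular, neither a martingale with terminal value $\xi$ nor a variational solution exists.*

We use the following special case of a theorem of Alexander and Bishop [1, Theorem 1.1]. Let $D$ be a compact convex subset of the Euclidean plane, and let $G$ be a complete geodesic CAT(1) space. Let $f:D\to[0,\infty)$ be convex and Lipschitz, with nonempty zero set $Z$, and suppose that $f\ge\operatorname{dist}(\cdot,Z)$. Then the warped product $D\times_fG$ is a Hadamard space. This is the length space with line element $|dx|^2+f(x)^2d\gamma^2$, in which the fibers over $Z$ are collapsed to points.

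*Proof.* **A. *The space.*** Put $\theta_n=n^{-2/3}$. Take $n_0$ large enough for Lemma A.3, and such that
$$2\theta_{n_0}\le4-\pi,\qquad h_\infty:=5\prod_{n\ge n_0}\cos(\sqrt5\,\theta_n)\ge4 .$$
Let $G$ be the graph of that lemma, with levels $S_n$, $n\ge n_0$. Every $\gamma\in S_{n+1}$ is joined by edges of length $\theta_n$ to two distinct children $c(\gamma,\pm1)\in S_n$. No cycle is shorter than $8$. Set
$$D=[-4,0]\times[0,4],\qquad f(u,y)=\max(y,\ u+2y),\qquad N=D\times_fG .$$
The zero set of $f$ is $Z=\{y=0\}$, and $f\ge y=\operatorname{dist}(\cdot,Z)$. So $N$ is a Hadamard space. It is separable, and it is bounded because every point is within distance $4$ of $Z$.

For $2\le h\le5$, define
$$x(h)=\Big(-2+\frac h5,\ 1+\frac{2h}5\Big)\in D,\qquad p(h)=\Big(-2+\frac h5,\ 0\Big)\in Z .$$
The points $x(h)$ lie on a gradient line of $u+2y$, inside the open set $U=\{(u,y)\in\operatorname{int}D:u+y>0\}$. They satisfy $f(x(h))=h$. Their projections $p(h)$ onto $Z$ depend on $h$, and this is the purpose of the warping.

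**B. *Two families of midpoints.*** Let $\gamma^\pm\in G$ be the endpoints of a geodesic of length $2a$ with midpoint $\gamma$. We claim that the midpoint of $(x(h),\gamma^+)$ and $(x(h),\gamma^-)$ in $N$ is
$$\begin{cases}\big(x(h\cos(\sqrt5\,a)),\gamma\big),&\text{if }\sqrt5\,a\le\pi/3\text{ and }4\le h\le5,\\[2pt] p(h),&\text{if }2a\ge\pi\text{ and }2\le h\le 5.\end{cases} \tag{5.1}$$

For the first case, use on $U$ the orthonormal coordinates $\varrho=(u+2y)/\sqrt5$ and $\omega=(2u-y)/\sqrt5$. Over $U$ the line element is
$$d\omega^2+d\varrho^2+5\varrho^2d\gamma^2 .$$
So $N$ is locally isometric there to the product of a line with the Euclidean cone over the rescaled graph $\sqrt5\,G$. In that product, the two points are joined by a chord of a flat sector of angle $2\sqrt5\,a<\pi$.

Along this chord, $\omega$ is constant and $\sqrt5\,\varrho$ stays in $[h\cos(\sqrt5\,a),h]\subset[2,5]$. The chord therefore stays over $U$. It is a local geodesic of $N$, hence a geodesic, and its midpoint is the stated one.

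For the second case, write $x(h)=(u,y)$. Since $f\ge y$, forgetting the coordinate $u$ defines a $1$-Lipschitz map from $N$ to the Euclidean cone over $G$. The images of the two points are at distance $2y$, because $d_G(\gamma^+,\gamma^-)\ge\pi$. The path through $p(h)$ has length $2y$, so it is the geodesic. This proves (5.1).

**C. *The filtration and the terminal value.*** We choose dyadic rationals $1=t_{n_0}>t_{n_0+1}>\cdots\downarrow0$ in blocks. Start with $k_0=0$. Suppose that $n_j$ and $t_{n_j}=2^{-k_j}$ have been chosen. Let $m_j>n_j$ be the largest integer such that
$$a_j:=\sum_{i=n_j}^{m_j-1}\theta_i\le\frac{\pi}{3\sqrt5}.$$
Put $t_{m_j}=2^{-k_j-1}$, and choose strictly decreasing dyadic values for the intermediate $t_n$. Next take $k_{j+1}>k_j+1$ so large that all the times chosen so far belong to $\pi_{k_{j+1}}$. Put $n_{j+1}=m_j+1$ and $t_{n_{j+1}}=2^{-k_{j+1}}$. Since $\theta_n\to0$, we have $\cos(\sqrt5\,a_j)\to1/2$.

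We now solve a recursion with no initial time, of the type studied by Tsirelson and Yor; see [20]. Let $P$ be the kernel that moves a vertex to a uniformly chosen child. The sets $S_n$ are finite, so a diagonal extraction gives probability measures $\mu_n$ on $S_n$ with $\mu_n=\mu_{n+1}P$.

For each $m$, take $\Gamma_m$ with law $\mu_m$, independent of the increments of a Brownian motion $W$ on $[t_m,1]$. For $n_0\le n<m$, define
$$\Gamma_n=c(\Gamma_{n+1},\epsilon_n),\qquad\epsilon_n=\operatorname{sign}(W_{t_n}-W_{t_{n+1}}). \tag{5.2}$$
The resulting laws are consistent in $m$. Kolmogorov's theorem gives a Brownian motion $W$ on $[0,1]$ and a sequence $(\Gamma_n)$ satisfying (5.2) for all $n$.

For $t>0$, let $\mathcal F_t$ be generated by $(W_s)_{s\le t}$, the variables $\Gamma_n$ with $t_n\le t$, and the null sets. Put $\mathcal F_0=\bigcap_{t>0}\mathcal F_t$. On $[t_n,1]$, this filtration is generated by $\mathcal F_{t_n}$ and the increments of $W$, which are independent of $\mathcal F_{t_n}$. So (A1) holds, and the Brownian representation theorem applies on each $[t_n,1]$. Letting $n\to\infty$ and using reverse martingale convergence proves assertion 1.

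Finally, set
$$h_n=5\prod_{i=n_0}^{n-1}\cos(\sqrt5\,\theta_i)\in[4,5],\qquad\xi=(x(5),\Gamma_{n_0}).$$

**D. *Conditional barycenters.*** Let $n<m$ and $a=\sum_{i=n}^{m-1}\theta_i\le2$. Given $\mathcal F_{t_m}$, the vertex $\Gamma_n$ is obtained from $\Gamma_m$ by independent fair signs. Pair the outcomes by changing the sign $\epsilon_{m-1}$.

The two vertices in a pair are joined through $\Gamma_m$ by a path without backtracking, of length $2a\le4$. This path is a geodesic, since no cycle is shorter than $8$. So the conditional law of $(x(h),\Gamma_n)$ is a mixture of symmetric two-point laws to which (5.1) applies.

A mixture of laws with a common barycenter has that same barycenter. Therefore
$$\mathbb B[(x(h),\Gamma_n)\mid\mathcal F_{t_m}]=\big(x(h\cos(\sqrt5\,a)),\Gamma_m\big)\qquad\text{if }\sqrt5\,a\le\pi/3,\ 4\le h\le5. \tag{5.3}$$
We can also choose $m$ so that $\pi\le2a\le4$. Then all the pairs have midpoint $p(h)$, and averaging further down to $\mathcal F_0$ gives
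$$\mathbb B[(x(h),\Gamma_n)\mid\mathcal F_0]=p(h),\qquad2\le h\le5. \tag{5.4}$$

Next, let $Y$ be an adapted process whose time set contains $t_{n_0},\dots,t_n$. Suppose that $Y_1=\xi$ and that every $d(Y,z)$ is a submartingale. We claim that
$$Y_{t_n}=(x(h_n),\Gamma_n). \tag{5.5}$$
Suppose this holds at $t_i$, and fix the value of $\Gamma_{i+1}$. Conditionally on $\mathcal F_{t_{i+1}}$, the variable $Y_{t_i}$ takes two values $z^\pm$, each with probability $1/2$. Hence
$$d(Y_{t_{i+1}},z^\pm)\le\tfrac12d(z^+,z^-),$$
so $Y_{t_{i+1}}$ is their midpoint. Now (5.1) gives (5.5) by induction. By (2.5), the claim applies to $Y^\pi$ whenever $\pi$ contains $t_{n_0},\dots,t_n$.

**E. *Conclusion.*** The partition $\pi_{k_j}$ contains $t_{n_0},\dots,t_{n_j}$ and has no point in $(0,t_{n_j})$. By (5.5) and (5.4),
$$Y_0^{\pi_{k_j}}=p(h_{n_j})\longrightarrow p(h_\infty).$$
The partition $\pi_{k_j+1}$ has exactly one point in $(0,t_{n_j})$, namely $t_{m_j}$. By (5.5), (5.3) and (5.4),
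$$Y_0^{\pi_{k_j+1}}=p\big(h_{n_j}\cos(\sqrt5\,a_j)\big)\longrightarrow p(h_\infty/2).$$
The two limits are at distance $h_\infty/10\ge2/5$. A fixed finite set of times avoids $(0,t_{n_j})$ for large $j$, so adding it changes neither limit. This proves assertion 2.

A process as in assertion 3 would satisfy (5.5) for every $n$. For fixed $n$ and large $m$,
$$d_G(\Gamma_n,\Gamma_m)\ge\sum_{i=n}^{m-1}\theta_i\ge\pi .$$
The map to the cone used in step B then gives $d(Y_{t_n},Y_{t_m})\ge2$. So $Y$ has no right limit at $0$, which proves assertion 3. The final statement follows from assertion 2 and Theorem 3.3. ∎

**Remark 5.2.** Attach two rays at every point of $N$. The result is a geodesically complete Hadamard space containing $N$ as a closed convex subset. Thus properness cannot be removed from (A3).

## 6. Examples

**Example 6.1.** Assumption (A3) holds for closed convex subsets of finite-dimensional Hadamard manifolds, of locally finite simplicial trees, of locally finite Euclidean buildings, and of finite products of these spaces. Trees with leaves are first extended by rays. No smooth or polyhedral structure is required in general. The filtration may contain a Brownian motion of any dimension, jumps of infinite activity, and jumps at predictable random times.

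**Example 6.2.** Let $(\zeta_t)$ be a Feller process with transition kernels $p_t$, and let $N$ satisfy (A3). For a bounded Borel map $g$ from the state space to $N$, let $\mathcal P_tg(x)$ be the barycenter of the image of $p_t(x,\cdot)$ under $g$. These nonlinear Markov operators were studied by Sturm [19] in connection with harmonic maps.

Start the process at $x$, use its augmented natural filtration, and take $\xi=g(\zeta_T)$. For the uniform partition with $n$ steps, the Markov property gives $Y_0^\pi=(\mathcal P_{T/n})^ng(x)$. By Theorem 4.1,
$$\lim_{n\to\infty}(\mathcal P_{T/n})^ng(x)$$
exists for every $x$. The kernels need not be symmetric or satisfy a coupling condition, and $g$ need not be continuous.

## Appendix

We first prove the estimate used in step D of Theorem 4.1. Assume (A3) and $\operatorname{diam}N\le1$. Let $N^+$ be the closed $1$-neighborhood of $N$ in $X$.

The set $N^+$ has $\varepsilon$-nets with at most $C\varepsilon^{-\nu}$ points, for some $\nu>0$ and all $\varepsilon\le1$. This doubling property is known [13], and we recall the reason. The balls $\bar B(x,1)$, $x\in N^+$, lie in one compact set, so each is covered by a fixed number of sets of diameter at most $1/2$. For $\lambda\le1$, geodesic contraction toward $x$ with ratio $\lambda$ is $\lambda$-Lipschitz. By geodesic completeness, it maps $\bar B(x,1)$ onto $\bar B(x,\lambda)$. So $\bar B(x,\lambda)$ is covered by the same number of sets of diameter at most $\lambda/2$, and iteration gives the bound.

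Let $(Y_i)_{0\le i\le n}$ be a discrete $(\mathcal G_i)$-martingale in $N$, and put $d_i=d(Y_{i-1},Y_i)$. A *subdivision* is a random set $\Sigma\subset\{0,\dots,n\}$ containing $0$ and $n$, with $\{i\in\Sigma\}\in\mathcal G_i$ for each $i$. Write
$$Q(\Sigma)=\sum d^2(Y_u,Y_{u'}),$$
where the sum runs over consecutive points $u<u'$ of $\Sigma$.

The *$\eta$-refinement* $\Sigma_\eta$ is defined recursively, starting from $0$. An index $i$ is included if $i\in\Sigma$, or if $d(Y_u,Y_i)>\eta$, where $u$ is the last index included before $i$. Thus consecutive points $u<u'$ of $\Sigma_\eta$ satisfy
$$d(Y_u,Y_i)\le\eta\qquad\text{for }u\le i<u'. \tag{A.1}$$

Subdivision by oscillation times is borrowed from pathwise stochastic integration [4]. The use of finitely many distant points to control small displacements is in the spirit of the distance coordinates of Lytchak and Nagano [13].

**Proposition A.1.** *There are $C>0$ and $\alpha\in(0,1]$, depending only on $N$ and $X$, such that for every discrete martingale in $N$, every subdivision $\Sigma$ and every $\eta\in(0,1]$,*
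$$\mathbb E\,Q(\Sigma_\eta)\le\mathbb E\sum_id_i^2+C\eta^\alpha .$$

*Proof.* Let $\eta_k=2^{-k}\eta$. Put $\Sigma^0=\Sigma_\eta$, let $\Sigma^{k+1}$ be the $\eta_{k+1}$-refinement of $\Sigma^k$, and write $Q_k=Q(\Sigma^k)$. Once $\eta_k$ is smaller than every nonzero $d_i$, (A.1) shows that $Q_k=\sum d_i^2$. Since $Q_k\le n$, it follows that $\mathbb EQ_k\to\mathbb E\sum d_i^2$. This limit is at most $1$, by (2.4).

We compare $Q_k$ with $Q_{k+1}$. For consecutive points $u<u'$ of $\Sigma^{k+1}$, let $\bar u$ be the last point of $\Sigma^k$ with $\bar u\le u$. Set
$$\delta_u=d(Y_u,Y_{u'}),\qquad r_u=d(Y_u,Y_{\bar u})\le\eta_k,\qquad\Psi_u(z)=d^2(Y_{u'},z)-d^2(Y_u,z).$$
By telescoping, $Q_k=\sum_u\Psi_u(Y_{\bar u})$.

Prolong the geodesic from $Y_u$ through $Y_{\bar u}$ to a point $z\in N^+$ with $d(Y_u,z)=1$. If $r_u=0$, any direction will do. The point $Y_{\bar u}$ has parameter $r_u$ on this geodesic, so (2.1) gives
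$$d^2(Y_{u'},Y_{\bar u})\le(1-r_u)\delta_u^2+r_u\,d^2(Y_{u'},z)-r_u(1-r_u).$$
Hence $\Psi_u(Y_{\bar u})\le\delta_u^2+r_u\Psi_u(z)$.

Fix an $\varepsilon$-net $z_1,\dots,z_J$ of $N^+$. Let $j(u)$ be the least index such that $z_{j(u)}$ is within $\varepsilon$ of some such prolongation $z$. For each $j$, this condition on the pair $(Y_u,Y_{\bar u})$ is closed, by compactness. So $j(u)$ is $\mathcal G_u$-measurable. By (2.3),
$$Q_k\le Q_{k+1}+\sum_ur_u\Psi_u(z_{j(u)})+2\varepsilon\sum_ur_u\delta_u. \tag{A.2}$$

Each process $d^2(Y_i,z_j)$ is a submartingale with values in $[0,4]$. Thus $\mathbb E[\Psi_u(z_j)\mid\mathcal G_u]\ge0$ for every $j$, and
$$\mathbb E\sum_ur_u\Psi_u(z_{j(u)})\le\eta_k\sum_{j=1}^J\mathbb E\sum_u\Psi_u(z_j)\le4\eta_kJ .$$

Now consider the last sum in (A.2). If $\delta_u>\eta_{k+1}$, then $r_u\delta_u\le2\delta_u^2$. If $\delta_u\le\eta_{k+1}$ and $r_u>0$, then $u\notin\Sigma^k$. In that case the increment of $\Sigma^{k+1}$ ending at $u$ exceeds $\eta_{k+1}$, and $r_u\delta_u\le2\eta_{k+1}^2$ is at most twice its square. Hence $\sum_ur_u\delta_u\le4Q_{k+1}$.

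Choose $\alpha=1/(\nu+1)$ and $\varepsilon=\eta_k^\alpha$. Then $\eta_kJ\le C\eta_k^\alpha$, and
$$\mathbb EQ_k\le(1+8\eta_k^\alpha)\,\mathbb EQ_{k+1}+C\eta_k^\alpha .$$
Since $\sum_k\eta_k^\alpha\le C\eta^\alpha$, iteration proves the result. ∎

**Corollary A.2.** *For consecutive points $u<u'$ of $\Sigma$, let $O_u$ be the event that $d(Y_u,Y_i)>\eta$ for some $u<i\le u'$. Then*
$$\mathbb E\sum_ud^2(Y_u,Y_{u'})\mathbf 1_{O_u^c}+\mathbb E\sum_i(d_i^2-2\eta)^+\le\mathbb E\sum_id_i^2+C\eta^\alpha,\qquad\mathbb E\sum_u\mathbf 1_{O_u}\le C\eta^{-2}.$$

*Proof.* If $O_u$ fails, the block $(u,u']$ is a single interval of $\Sigma_\eta$. If $O_u$ occurs, the block contains an interval of $\Sigma_\eta$ whose increment exceeds $\eta$. This gives the second estimate.

Suppose that $d_i^2>2\eta$. Then $d_i>2\eta$, because $d_i\le1$. By (A.1), step $i$ ends an interval of $\Sigma_\eta$ whose increment is at least $d_i-\eta>\eta$. This interval lies in a block on which $O_u$ occurs, and $(d_i-\eta)^2\ge d_i^2-2\eta$. So the two sums in the first estimate add up to at most $Q(\Sigma_\eta)$. ∎

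The last lemma is a variant of the constructions in [10, 12]. We include a proof because Section 5 uses this particular form.

**Lemma A.3.** *Let $\theta_n=n^{-2/3}$ and let $n_0$ be sufficiently large. There is a connected metric graph $G$ whose vertex set is a disjoint union $\bigcup_{n\ge n_0}S_n$, with $|S_n|=2^n$, such that:*

1. *each vertex of $S_{n+1}$ is joined to exactly two distinct vertices of $S_n$, by edges of length $\theta_n$;*
2. *the only other edges form a path on $S_{n_0}$;*
3. *every cycle has length at least $8$.*

*The graph $G$ is a proper CAT(1) space.*

*Proof.* Choose $n_0$ so that $7^{\,8n^{2/3}+1}<2^n/5$ for all $n\ge n_0$. Join the vertices of $S_{n_0}$ along a path with edges of length $1$.

Given the graph up to level $n$, add the vertices of $S_{n+1}$ one at a time. Allow each vertex of $S_n$ at most five neighbors in $S_{n+1}$, so that all degrees are at most $7$. Before each addition, fewer than $4\cdot2^n$ edges join the two levels. Hence more than $2^n/5$ vertices of $S_n$ are still available.

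Choose an available vertex. All current edges have length at least $\theta_n$, so at most $7^{\,8n^{2/3}+1}$ vertices lie at distance less than $8$ from it. There is therefore a second available vertex at distance at least $8$. Join the new vertex to these two. Every new cycle has length at least $8$.

The levels are finite and $\sum\theta_n=\infty$, so every bounded set meets only finitely many edges. Thus $G$ is proper. It is CAT(1) because it has no cycle shorter than $2\pi$; see [5]. ∎
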